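# Strong odd colorings: hypergraph decompositions and a characterization for monotone classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the edges of every $r$-partite $r$-uniform hypergraph can be partitioned into $r^{O(r)}$ sets, in each of which every degree is odd or zero. It follows that a subgraph-closed class of graphs has bounded strong odd chromatic number if and only if it has bounded star chromatic number. Without the partite assumption, boundedly many sets suffice exactly when $r\le3$. These results extend to every modulus. For classes of bounded expansion, the odd numbers can be replaced by any additive basis, such as the squares. This answers the two remaining questions of Goetze, Klute, Knauer, Parada, Peña and Ueckerdt.

## 1. Introduction

A proper vertex coloring is *strong odd* if every color occurs in every open neighborhood an odd number of times or not at all. The least number of colors needed is $\chi_{so}(G)$, introduced by Kwon and Park [10]. The basic problem is to decide on which graph classes it is bounded. Boundedness is known for:

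- planar graphs (Caro, Petruševski, Škrekovski and Tuza [3]; the best bound is 368, by Santra [17]);
- proper minor-closed classes (Goetze et al. [9]);
- classes of bounded expansion (Pilipczuk [15]);
- graphs of maximum average degree less than $4-\varepsilon$ (Choi and Chu [4]).

Two of the three questions posed in [9, Section 8] have, to our knowledge, remained open.

**(A)** Do hypergraphs of bounded degree have bounded strong odd chromatic number? Dually, can the edges of every $r$-uniform hypergraph be partitioned into $O_r(1)$ sets, each with all degrees odd or zero?

**(B)** Can planar graphs be properly colored with boundedly many colors so that every color occurs a square number of times in every neighborhood?

For $r=2$, the answer to (A) is yes, by Pyber [16] for simple graphs and by Lužar, Petruševski and Škrekovski [11] for multigraphs. Scott [18] and Botler, Colucci and Kohayakawa [2] treated simple graphs with other moduli. The case $r=3$ is stated as open in [9].

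A *star coloring* is a proper coloring with no two-colored path on four vertices. It is shown in [9] that a positive answer to (A) would bound $\chi_{so}$ in terms of the star chromatic number. We show that (A) has a negative answer, but that this consequence is true.

### Results

Hypergraphs are finite and may have repeated edges. Throughout, $S$ is a set of nonnegative integers containing $0$ and $1$, and $q\ge2$ is an integer. We call $S$ *$q$-dense* if it meets every set of $q$ consecutive nonnegative integers. The main example is
$$S_q=\{0\}\cup\{1,\,1+q,\,1+2q,\dots\}.$$
A set of edges is *good* if every vertex has its degree in that set in $S$. Let $\chi_S(G)$ be the least number of colors in a proper coloring such that $|N(v)\cap C|\in S$ for every vertex $v$ and color class $C$. Thus $\chi_{so}=\chi_{S_2}$.

**Theorem 1.** Let $r\ge2$ and let $S$ be $q$-dense. The edges of every $r$-partite $r$-uniform hypergraph can be partitioned into at most $(qr)^{25r}$ good sets. For $S=S_q$, some such hypergraph requires $q^r$ sets.

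**Theorem 2.** Let $k\ge2$ and let $S$ be $q$-dense. If $G$ has a proper $k$-coloring with no two-colored induced path on four vertices, then $\chi_S(G)\le k(qk)^{25k}$. In particular, graphs of star chromatic number $k$ have $\chi_{so}\le2^{O(k\log k)}$.

The graphs of [9, Observation 1] show that $2^{k-1}+1$ colors can be necessary. So the exponent is optimal up to a logarithmic factor.

An *odd coloring* is a proper coloring in which every non-isolated vertex sees some color an odd number of times.

**Theorem 3.** For a graph class $\mathcal C$ closed under subgraphs, the following are equivalent.

1. The star chromatic number is bounded on $\mathcal C$.
2. For every $q$ and every $q$-dense $S$, $\chi_S$ is bounded on $\mathcal C$.
3. The strong odd chromatic number is bounded on $\mathcal C$.
4. The odd chromatic number is bounded on $\mathcal C$.
5. For some $k$, all graphs in $\mathcal C$, and all graphs whose 1-subdivision lies in $\mathcal C$, are $k$-colorable.

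The new implication is (1)⇒(2). The equivalence of (1) and (5) is due to Dvořák [5], and (1) is also equivalent to bounded acyclic chromatic number [1]. Theorem 3 implies all the boundedness results listed above, though not their constants, and its proof uses no graph structure theorem.

The next theorem answers (A).

**Theorem 4.** Let $S=S_q$.

- (a) The edges of every 3-uniform hypergraph can be partitioned into $O_q(1)$ good sets.
- (b) For each $r\ge4$, the number of good sets needed for an $r$-uniform hypergraph with $n$ edges is $\Theta_{q,r}(\log n)$ in the worst case.

Finally, $S$ is an *additive basis* if, for some $h$, every nonnegative integer is a sum of $h$ elements of $S$.

**Theorem 5.** Let $S$ be an additive basis, let $d\ge1$, and let $\mathcal C$ be nowhere dense. Every $n$-vertex graph in $\mathcal C$ has a proper coloring with $n^{o(1)}$ colors such that $|F\cap C|\in S$ for every color class $C$ and every ball $F$ of radius at most $d$. If $\mathcal C$ has bounded expansion, boundedly many colors suffice.

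Since the coloring is proper, the condition also holds for open neighborhoods. Planar graphs have bounded expansion, so Lagrange's four-square theorem gives a positive answer to (B). Stars show that the basis hypothesis is necessary for a bounded number of colors. The case of $S_2$ and bounded expansion is Pilipczuk's theorem on balls [15].

## 2. Partite hypergraphs

The idea is to reserve a maximal set of edges with bounded degrees and codegrees. Every other edge contains a saturated pair or a saturated vertex. Saturated pairs let us identify the constraints in two parts. Saturated vertices let us ignore one part and correct its degrees later with reserved edges. Either way, one part disappears. This combines absorption with a dichotomy in the spirit of Füredi's delta-system lemma [8].

We use two standard probabilistic tools.

**Chernoff bound.** If $X$ is a sum of independent variables with values in $[0,\beta]$ and $t\ge6\,\mathbb EX$, then $\Pr(X\ge t)\le2^{-t/\beta}$.

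**Local lemma** [12, Chapter 19]. Consider finitely many events, each determined by a nonempty subset of a family of independent variables. Suppose that for each event, the events sharing a variable with it, itself included, have total probability at most $1/4$. Then with positive probability none of them occurs.

### 2.1. Reserves

Let the parts be $V_1,\dots,V_r$, and write $V_I=\bigcup_{i\in I}V_i$. Put $z=qr\ge4$ and
$$\varepsilon=\frac1{16qr^2},\qquad L=96qr^3,\qquad K=z^8,\qquad P=r^2KL,$$
$$B=5qrLP,\qquad D_s=4qPB^{s-1}\quad(1\le s\le r).$$
Then $L=6r/\varepsilon\le z^6$, $P\le z^{16}$, $B\le z^{25}$ and $D_s\le B^s$. Both $K$ and $4q$ divide $D_s$.

Let $I\subseteq[r]$ be nonempty and put $D=D_{|I|}$. An *$I$-reserve* is an edge set $M$ in which every vertex of $V_I$ lies in at most $D$ edges, and every pair of vertices of $V_I$ lies in at most $D/K$ edges.

A vertex set $U$ is *light* for this reserve if, for every $v\in V_I$, at most $\varepsilon D$ edges of $M$ contain both $v$ and a vertex of $(U\cap V_I)\setminus\{v\}$. Subsets of light sets are light.

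**Lemma 6.** Suppose we are given at most $r$ reserves, each with its own index set, and a family $\mathcal A$ of pairwise disjoint vertex sets of size at most $r$. Then $\mathcal A$ can be partitioned into $L$ subfamilies, each of whose unions is light for all the given reserves.

*Proof.* Label the members of $\mathcal A$ independently and uniformly from $[L]$. Fix a given $I$-reserve $M$, a vertex $v\in V_I$ and a label $a$, and put $D=D_{|I|}$. For $A\in\mathcal A$ let
$$w(A)=\sum_{u\in(A\cap V_I)\setminus\{v\}}\bigl|\{e\in M:u,v\in e\}\bigr|.$$
Then $w(A)\le rD/K$ and $\sum_Aw(A)\le rD$. The total weight with label $a$ has expectation at most $rD/L=\varepsilon D/6$. So the event that it is at least $\varepsilon D$ has probability at most $2^{-\varepsilon K/r}$. It suffices to avoid all these events, and we may ignore those for which every weight is zero.

Each event depends on the labels of at most $rD_r$ sets. The label of a set $A$ affects at most $r^3D_rL$ events: choose the reserve, then $u\in A$, then $v$, then $a$. Since $r\le z/2$ and $\log_2z\le z/2$,
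$$4r^4D_r^2L\le z^{50r+11}\le z^{56r}\le2^{14z^2}.$$
On the other hand, $\varepsilon K/r\ge z^4\ge16z^2$. The local lemma applies. ∎

### 2.2. The decomposition tree

We build a rooted tree. Each node $x$ has an edge set $E_x$ and an index set $I_x$. Its *height* is $|I_x|$, and the vertices of $V_{I_x}$ are *live* at $x$. The root has all edges and all indices. Nodes of height $0$ have no children.

At a node $x$ of height $s\ge1$, choose an inclusion-maximal $I_x$-reserve $M_x\subseteq E_x$. Call a live vertex *full* if it lies in $D_s$ edges of $M_x$. Call a pair of live vertices *full* if it lies in $D_s/K$ edges of $M_x$. By maximality, every edge of $E_x\setminus M_x$ contains a full vertex or a full pair.

The full pairs between any two parts form a bipartite graph of maximum degree at most $K$, which is a union of $K$ matchings. Assign each edge of $E_x\setminus M_x$ either to a part in which it has a full vertex, or to a matching from which it contains a pair. This gives at most $r+\binom r2K\le r^2K$ pieces. For each piece, fix an index $j\in I_x$ for which it has one of the following types.

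- **Full type.** The $V_j$-vertex of every edge in the piece is full.
- **Twin type.** For some $i\in I_x\setminus\{j\}$, two edges of the piece agree in $V_j$ if and only if they agree in $V_i$.

Apply Lemma 6 to the singletons of $V_j$ and the reserves of $x$ and its ancestors. Split the piece into $L$ sets according to the subfamily containing the $V_j$-vertex. Each nonempty set becomes $E_y$ for a child $y$ with $I_y=I_x\setminus\{j\}$, and it inherits the type of the piece.

Every node has at most $P$ children. The reserves, together with the sets $E_x$ at height $0$, partition the edges of the hypergraph.

### 2.3. Constructing the good sets

We process the nodes in order of increasing height. At each node we form some edge sets, called *seeds*, and extend them one at a time to good sets. An edge is *used* once it has been placed in one of these good sets.

At a node $x$ of height $0$, the only seed is $E_x$.

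At a node $x$ of height $s\ge1$, take the edges of $M_x$ that are still unused. Greedily partition them into at most $rD_s$ sets in which no two edges share a live vertex. Split each set into $L$ seeds by applying Lemma 6 to its traces $e\cap V_{I_x}$ and the reserves of the proper ancestors of $x$.

In both cases, every live vertex has degree at most $1$ in a seed. Moreover, the set of live vertices covered by a seed is light for the reserve of every proper ancestor.

The subtree rooted at a node of height $s$ has at most $B^s$ seeds. This follows by induction from
$$PB^{s-1}+rLD_s\le B^s.$$
In particular, the proper descendants of that node have at most $PB^{s-1}=D_s/(4q)$ seeds.

**Claim.** Every seed $F$ can be extended to a good set by adding unused edges from the reserves of proper ancestors. This can be done so that, for each such ancestor $y$, every vertex live at $y$ lies in at most $q$ of the edges added from $M_y$.

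The claim yields a partition of all edges into at most $B^r\le(qr)^{25r}$ good sets.

*Proof of the claim.* Assume the claim for all earlier seeds. Let $F$ belong to a node $x_s$ of height $s$, and let $x_s,x_{s+1},\dots,x_r$ be the path to the root. Write $E_t,I_t,M_t$ for the data at $x_t$. By the seed count, for $t>s$, each vertex of $V_{I_t}$ lies in at most $D_t/4$ used edges of $M_t$.

For $t>s$, let $j_t$ be the index in $I_t\setminus I_{t-1}$, and let $U_t$ be the set of vertices of $V_{j_t}$ covered by $E_{t-1}$. Call $t$ a *full step* or a *twin step* according to the type of $E_{t-1}$. Let $U_s$ be the set of vertices of $V_{I_s}$ covered by $F$, and put $U=U_s\cup\dots\cup U_r$. By construction,
$$U_s,\dots,U_t\ \text{ are each light for }M_t\qquad(s<t\le r).\tag{1}$$
Define the *petal* of an edge $e\in M_t$ to be $e\cap V_{I_{t-1}}$.

*Selecting edges.* Let $t$ be a full step and $v\in U_t$. Then $v$ lies in exactly $D_t$ edges of $M_t$, of which at most $D_t/4$ are used. Since
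$$U\cap V_{I_{t-1}}=U_s\cup\dots\cup U_{t-1},$$
statement (1) shows that at most $r\varepsilon D_t\le D_t/4$ of them have a petal meeting $U$. From the others, form $q$ disjoint *bundles* of $D_t/(2q)$ edges each. Do this for all such $t$ and $v$. All the bundles are pairwise disjoint.

Select one edge from each bundle, uniformly and independently. Fix a vertex $u$. Since $U_t$ is light for $M_t$, at most $\varepsilon D_t$ bundle edges from $M_t$ have $u$ in their petal. Each is selected with probability $2q/D_t$. Summing over $t$, the expected number of selected petals containing $u$ is at most $2qr\varepsilon$.

For every two edges from different bundles whose petals intersect, consider the event that both are selected. The events involving one given bundle have total probability at most $r\cdot2qr\varepsilon=1/8$. Each event involves two bundles. By the local lemma, there is a selection whose petals are pairwise disjoint. Fix one.

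All vertices covered by $F$ lie in $U$. So do all non-petal vertices of a selected edge $e\in M_t$: its $V_{j_t}$-vertex is in $U_t$, and for $t'>t$ its $V_{j_{t'}}$-vertex is in $U_{t'}$ because $e\in E_{t'-1}$. Selected petals avoid $U$. Therefore:

$(*)$ Each vertex of a selected petal lies in exactly one selected edge and in no edge of $F$.

*Correcting degrees.* We construct sets $F=C_s\subseteq C_{s+1}\subseteq\dots\subseteq C_r$ such that $C_t\subseteq E_t$ and every vertex of $V_{I_t}$ has its $C_t$-degree in $S$. This holds for $t=s$ because $0,1\in S$.

If $t$ is a twin step, put $C_t=C_{t-1}$. Since $C_{t-1}\subseteq E_{t-1}$, every covered vertex of $V_{j_t}$ has the same degree as some vertex of $V_{I_{t-1}}$.

If $t$ is a full step, then for each $v\in U_t$ add at most $q-1$ of the edges selected from its bundles, so that the degree of $v$ lies in $S$. This is possible because $S$ is $q$-dense. Each added edge affects only one vertex of $V_{j_t}$, and the vertices of $V_{j_t}\setminus U_t$ have degree $0$. By $(*)$, the affected vertices of $V_{I_{t-1}}$ change from degree $0$ to degree $1$.

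The set $C_r$ is good. Each vertex of $V_{I_t}$ lies in at most $q-1$ of the edges added from $M_t$. ∎

### 2.4. The lower bound

We adapt the binary tree example of [9]. For each word in $[q]^r$, take an edge consisting of its prefixes of lengths $0,\dots,r-1$. Consider a good set for $S_q$. A prefix of length $r-1$ has degree at most $q$, hence at most $1$. The same argument then applies successively to shorter prefixes. So the empty word has degree at most $1$, and the good set has at most one edge. There are $q^r$ edges, which completes the proof of Theorem 1. ∎

## 3. Graphs

**Proof of Theorem 2.** This is a partite version of the reduction in [9]. Let $A_1,\dots,A_k$ be the color classes. A connected bipartite graph with no induced four-vertex path is complete bipartite, so this holds for each component of $G[A_i\cup A_j]$.

Fix $i$. Form a $k$-partite hypergraph whose $j$th part is a copy of the set of components of $G[A_i\cup A_j]$. Each $a\in A_i$ gives one edge, consisting of the $k$ components containing $a$. Theorem 1 partitions $A_i$ into at most $(qk)^{25k}$ sets, each meeting every such component in a number of vertices belonging to $S$.

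For $v\in A_j$, the set $N(v)\cap A_i$ is either empty or the intersection of $A_i$ with the component of $v$. Using separate colors for each $i$ proves the theorem. ∎

**Proof of Theorem 3.** Theorem 2 gives (1)⇒(2), and (2)⇒(3)⇒(4) is immediate. An odd coloring of the 1-subdivision of $H$ restricts to a proper coloring of $H$, so (4)⇒(5). For completeness we prove Dvořák's implication (5)⇒(1).

We first bound the degeneracy. If it is unbounded, then $\mathcal C$ contains bipartite graphs of arbitrarily large minimum degree. Take one, with sides satisfying $|X|\le|Y|$. Form $X'$ by keeping each vertex of $X$ independently with probability $1/(8k^2)$. Let $Y'$ consist of the vertices of $Y$ with at least $2k$ neighbors in $X'$. If the minimum degree is large enough in terms of $k$, then $\mathbb E|Y'|>|Y|/2$. Hence some outcome has $|Y'|>4k^2|X'|$.

Let each vertex of $Y'$ independently choose a uniformly random pair of its neighbors in $X'$. In any fixed $k$-coloring of $X'$, this pair is monochromatic with probability at least $1/(2k)$. Since $k^{|X'|}e^{-|Y'|/(2k)}<1$, some choice of pairs forms a graph that is not $k$-colorable. Its 1-subdivision lies in $\mathcal C$, a contradiction.

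Thus every $G\in\mathcal C$ has an orientation with out-degrees at most some $d=d(k)$. Color $G$ with $2(d+d^2)+1$ colors so that the ends of every directed path of length $1$ or $2$ receive different colors. This is possible because those paths define a digraph with out-degrees at most $d+d^2$.

Number the out-neighbors of each vertex. For each color class $X$ and each $i<j\le d$, form a graph on $X$ by joining the $i$th and $j$th out-neighbors of a vertex whenever both lie in $X$. Its 1-subdivision is a subgraph of $G$, so it is $k$-colorable. Refine $X$ by these $\binom d2$ colorings.

Now if two neighbors of a vertex have the same color, both are in-neighbors. The middle edge of a two-colored four-vertex path would therefore be directed both ways. So we have a star coloring with boundedly many colors. ∎

## 4. Hypergraphs that are not partite

In this section $S=S_q$. Adding a new vertex to just one edge does not affect goodness, so smaller edges can always be padded.

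**Proof of Theorem 4(b).** A random partition of the vertices into $r$ parts makes a given edge transversal with probability $r!/r^r$. Repeatedly removing at least this fraction of the remaining edges splits the hypergraph into $O_r(\log n)$ partite hypergraphs. Theorem 1 gives the upper bound.

For the lower bound, take vertices $a_i,b_i,c_i$ for $i\in[m]$, and edges
$$e_{ij}=\{a_i,b_i,b_j,c_j\}\qquad(1\le i<j\le m).$$
Every edge set satisfies $\deg b_j=\deg a_j+\deg c_j$. A good set cannot cover both $a_j$ and $c_j$, since $\deg b_j$ would then be positive and congruent to $2$ modulo $q$.

We finish with the shift graph argument of Erdős and Hajnal [6]. Given a partition into good sets, let $T_i$ be the collection of sets covering $a_i$. For $i<j$, the set containing $e_{ij}$ belongs to $T_i\setminus T_j$. So the $T_i$ are distinct, and at least $\log_2m$ sets are needed. Take $m$ maximal with $\binom m2\le n$, pad the edges to size $r$, and add disjoint edges to reach $n$. ∎

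Part (a) needs a statement about digraphs.

**Lemma 7.** The arcs of every loopless multidigraph can be partitioned into $O_q(1)$ sets, in each of which all out-degrees and all total degrees lie in $S_q$.

*Proof.* First suppose that the underlying graph has chromatic number $O_q(1)$. Split the arcs by the ordered pair of colors of their ends. In each resulting set, every out-degree is zero or equals the total degree, so Theorem 1 with $r=2$ applies. We reduce to this case.

Choose a maximal arc set $M$ with total degrees at most $4q^2$ and no two arcs on the same pair of vertices. Call a vertex *full* if its degree in $M$ is $4q^2$. By Hall's theorem, each full vertex can be given $2q^2$ of its incident arcs in $M$, with no arc given twice. It then owns at least $q^2$ in-arcs or at least $q^2$ out-arcs. Designate it *in-full* or *out-full* accordingly, breaking ties arbitrarily.

Partition the vertices into $O_q(1)$ classes such that, within each class, all vertices have the same status (in-full, out-full or not full) and are at pairwise distance at least $3$ in the underlying graph of $M$. By maximality of $M$, a class of non-full vertices contains no arc. For any class $X$, the arcs of $M$ meeting $X$ have distinct other ends, all outside $X$. Adding such arcs to a set of arcs inside $X$ therefore creates only degrees $0$ and $1$ outside $X$.

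Suppose $X$ is in-full. Every nonnegative integer is a sum of $q$ elements of $S_q$, so the arcs inside $X$ split into $q$ sets with all out-degrees in $S_q$. In each set, bring the total degree of each $v\in X$ into $S_q$ by adding at most $q-1$ unused in-arcs owned by $v$.

Suppose $X$ is out-full. Among the arcs inside $X$, set aside at most $q-1$ arcs entering each vertex, so that all remaining in-degrees are divisible by $q$. At each $v\in X$, add at most $q-1$ of its owned out-arcs to make its out-degree $1$ modulo $q$. Its total degree is then also $1$ modulo $q$.

Every remaining arc joins two different classes or was set aside. The arcs set aside have in-degrees at most $q-1$, so they form a $(2q-1)$-colorable graph. Hence the remaining graph has chromatic number $O_q(1)$. ∎

**Proof of Theorem 4(a).** By Lemma 7, there is $c=c(q)$ such that every loopless multigraph splits into $c$ good sets.

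Choose a maximal edge set $M$ with degrees at most $9cq$ in which no two edges share two vertices. Call a vertex *full* if its degree in $M$ is $9cq$. By Hall's theorem, give each full vertex $3cq$ of its edges in $M$, with no edge given twice.

Let $\Gamma$ be the graph of pairs contained in edges of $M$. It has bounded degree. Partition the full vertices into $O_q(1)$ classes whose members are at pairwise distance at least $3$ in $\Gamma$. Partition $E(\Gamma)$ into $O_q(1)$ matchings. By maximality, each edge outside $M$ meets one of the classes or contains a pair from one of the matchings. Assign it to one such class or matching.

*Edges assigned to a class $X$.* The sets $e\setminus X$, for edges $e\in M$ meeting $X$, are pairwise disjoint. Divide the edges owned by each $v\in X$ into three groups of size $cq$. Let $Z_i$ be the union of the sets $e\setminus X$ over all the $i$th groups. An assigned edge has at most two vertices outside $X$, so it misses one of the disjoint sets $Z_1,Z_2,Z_3$. Split the assigned edges into three families accordingly.

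Take the family missing $Z_i$, delete the vertices of $X$, and pad its edges to size two. Partition this multigraph into $c$ good sets. The corresponding sets of original edges have all degrees outside $X$ in $S_q$. In each set, correct the degree of each $v\in X$ with at most $q-1$ unused edges from its $i$th group. The affected vertices outside $X$ change from degree $0$ to degree $1$.

*Edges assigned to a matching $\{x_py_p\}_p$.* Each has the form $\{x_p,y_p,w\}$. Either $w$ is not one of the $y$'s, or it is not one of the $x$'s. Split the edges into two families accordingly; by symmetry it suffices to treat the first. Replace each edge by an arc from $x_p$ to $w$. In any subset, the degree of $y_p$ is the out-degree of $x_p$, and the degree of every other vertex is its total degree in the digraph. Lemma 7 applies.

Finally, the unused edges of $M$ split into $O_q(1)$ matchings, which are good. ∎

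## 5. Arbitrary additive bases

We first treat nested partitions, and then reduce balls to that case. Let every nonnegative integer be a sum of $h$ elements of $S$.

### 5.1. Nested partitions

Let $\{Y\}=\mathcal P_0,\mathcal P_1,\dots,\mathcal P_m$ be partitions of a finite set $Y$, each refining the previous one. A subset of $Y$ is *admissible* if its intersection with every block of every partition has size in $S$.

**Lemma 8.** There are positive integers $c_m$ and $a_m$, depending only on $m$ and $h$, such that:

- (i) $Y$ can be partitioned into at most $c_m$ admissible sets;
- (ii) for every $s\in S$ with $s\le|Y|/a_m$, there is an admissible set of size $s$.

*Proof.* Take $c_0=h$ and $a_0=1$. For $m\ge1$, put $c=c_{m-1}$, $a=a_{m-1}$ and $R=2ach^2$. List the blocks $Y_1,Y_2,\dots$ of $\mathcal P_1$ by decreasing size, adding empty blocks if necessary. Call the first $R$ blocks *large* and the others *small*, and put $b=|Y_R|$.

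The induction hypothesis applies to any subset of one block $Y_i$. Also, a set $Z$ is admissible if $|Z|\in S$ and every $Z\cap Y_i$ is admissible.

Split each small block into $2a$ nearly equal parts and apply (i) to each. This gives $2ac$ admissible pieces, possibly empty, of size at most $\lceil b/(2a)\rceil$. Arrange all the pieces into $2ac$ *columns*, each containing one piece from every small block. For a column of total size $N$, lay its nonempty pieces consecutively along $[0,N]$, as intervals whose lengths are their sizes.

Let $J\subseteq[0,N]$ be an interval with integer ends and length $s\in S$. The pieces contained in $J$ have total size $s-g$, where $0\le g\le b/a$. Indeed, at most two other pieces overlap $J$, each in length at most $b/(2a)$. Write $g$ as a sum of $h$ elements of $S$. By (ii), any $h$ distinct large blocks contain admissible subsets of these respective sizes. Together with the pieces contained in $J$, they form an admissible set of size $s$. Call this operation *completing $J$*.

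For (i), cut each column into $h$ intervals with lengths in $S$, and complete each interval using $h$ new large blocks. This requires $2ach^2=R$ large blocks. At most $h-1$ pieces in each column cross a cut, and each is admissible by itself. By induction, the remainder of each large block splits into $c$ admissible sets. Thus $c_m=4ach+Rc$ suffices.

For (ii), take $a_m=2Ra$. If the large blocks contain at least half of $Y$, then $s\le|Y_1|/a$ and induction applies. Otherwise some column has total size at least $|Y|/(4ac)\ge s$, and we complete its interval $[0,s]$. ∎

### 5.2. Balls

Given a linear order on $V(G)$, let $W_t[v]$ consist of the vertices $u$ reachable from $v$ by a walk of length at most $t$ whose least vertex is $u$. The *weak coloring number* $\operatorname{wcol}_t(G)$ is the minimum, over all orders, of $\max_v|W_t[v]|$. We use two known facts.

**(F1)** For fixed $t$, $\operatorname{wcol}_t$ is bounded on every class of bounded expansion [19], and is $n^{o(1)}$ on every nowhere dense class [13].

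**(F2)** For every nowhere dense class and every $d$, there is $\ell$ with the following property. Let $F_1,\dots,F_m$ be balls of radius at most $d$ in a graph of the class. If there are vertices $u_1,\dots,u_m$ with $u_i\notin F_i$ and $u_i\in F_j$ for all $j<i$, then $m\le\ell$.

Fact (F2) is the semi-ladder bound of [7, Lemma 14]; see also [15, Section 2]. It is stated there for a single radius, and our form follows by the pigeonhole principle.

The use of (F2) to bound the depth of a recursion is due to Pilipczuk [15]. The next lemma uses a least-vertex argument of the kind in [14]. Put $w=\operatorname{wcol}_{4d}(G)$.

**Lemma 9.** Let $\mathcal F$ be any family of balls of radius at most $d$, and let $X\subseteq\bigcup\mathcal F$. Then $X$ can be partitioned into clusters, and the clusters colored with $(d+1)w$ colors, so that:

- (i) each cluster is contained in a member of $\mathcal F$;
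- (ii) no member of $\mathcal F$ meets two clusters of the same color.

*Proof.* Fix an order attaining $w$. Greedily choose a $w$-coloring $\lambda$ such that $\lambda(u)\ne\lambda(v)$ whenever $u\in W_{4d}[v]\setminus\{v\}$. Fix a center and a radius for each ball.

For $v\in X$, consider all walks from $v$ to the center of a ball in $\mathcal F$ whose length is at most the radius of that ball. Let $\mu(v)$ be the least vertex occurring on any of them. Choose one such walk $R_v$ through $\mu(v)$, and let $t(v)$ be the number of steps it takes to first reach $\mu(v)$. The clusters are the level sets of $(\mu,t)$. The cluster of $v$ receives the color $(\lambda(\mu(v)),t(v))$.

If $v'$ is in the cluster of $v$, follow $R_{v'}$ to $\mu(v)$ and then continue along $R_v$. This walk has the same length and endpoint as $R_v$. So the ball associated with $R_v$ contains the whole cluster, proving (i).

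Suppose that $v,v'\in X$ lie in $F\in\mathcal F$. Walk from $\mu(v)$ back along $R_v$ to $v$, then by shortest paths to the center of $F$ and on to $v'$, and finally along $R_{v'}$ to $\mu(v')$. This walk has length at most $4d$, and its least vertex is one of its ends. Thus $\lambda(\mu(v))=\lambda(\mu(v'))$ implies $\mu(v)=\mu(v')$, proving (ii). ∎

**Proof of Theorem 5.** All balls below have radius at most $d$. Build a rooted tree of vertex sets with root $V(G)$. For a node $X$, let $\mathcal F_X$ be the family of balls that do not contain $X$. If none of them meets $X$, then $X$ is a leaf. Otherwise, its children are the colored clusters given by Lemma 9 for $\mathcal F_X$ and $X\cap\bigcup\mathcal F_X$. If $X\setminus\bigcup\mathcal F_X$ is nonempty, it is a further child with one extra color. This child is a leaf.

Consider a chain $X_0,X_1,\dots,X_m$ in which each $X_i$ is a cluster child of $X_{i-1}$. By Lemma 9(i), there are balls $F_i\supseteq X_i$ and vertices $u_i\in X_{i-1}\setminus F_i$. Fact (F2) gives $m\le\ell$. So the tree has depth at most $\ell+1$.

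Color each vertex by the sequence of colors on the path from the root to its leaf. Refine this by a proper $w$-coloring of $G$, such as $\lambda$. The number of colors is at most
$$w\bigl((d+1)w+2\bigr)^{\ell+1}.\tag{2}$$

Fix a color class $Y$. Its vertices lie in leaves of a common depth $m\le\ell+1$. The nodes at depths $0,\dots,m$ therefore induce nested partitions of $Y$. We claim that for every ball $F$, the set $F\cap Y$ is empty or is a block of one of these partitions.

Suppose that $F\cap Y$ is nonempty, and let $X$ be the deepest node containing it. If $F\not\supseteq X$, then $F\in\mathcal F_X$ and $X$ is not a leaf. All vertices of $F\cap Y$ lie in cluster children of $X$ having the same color. By Lemma 9(ii), they lie in a single child, contrary to the choice of $X$. Hence $F\supseteq X$ and $F\cap Y=X\cap Y$, as claimed.

Now split each color class into admissible sets using Lemma 8(i). This gives the required coloring and multiplies (2) by a constant depending only on $h$ and $\ell$. The total is polynomial in $w$, so both assertions follow from (F1). ∎

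## 6. Open problems

We do not know whether Theorem 1 holds for every additive basis $S$, with a bound depending only on $r$ and $S$. We also do not know whether, for $S_2$, the bound $r^{O(r)}$ can be improved to $2^{O(r)}$.

## References

1. M. Albertson, G. Chappell, H. Kierstead, A. Kündgen, R. Ramamurthi, Coloring with no 2-colored $P_4$'s, *Electron. J. Combin.* 11 (2004).
2. F. Botler, L. Colucci, Y. Kohayakawa, The mod $k$ chromatic index of graphs is $O(k)$, arXiv:2007.08324.
3. Y. Caro, M. Petruševski, R. Škrekovski, Zs. Tuza, On strong odd colorings of graphs, arXiv:2410.02336.
4. I. Choi, H. Chu, On strong odd colorings of sparse graphs, arXiv:2610.34874.
5. Z. Dvořák, On forbidden subdivision characterizations of graph classes, *European J. Combin.* 29 (2008).
6. P. Erdős, A. Hajnal, On chromatic number of infinite graphs, in *Theory of Graphs* (Tihany, 1966), Academic Press, 1968.
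7. G. Fabiański, M. Pilipczuk, S. Siebertz, S. Toruńczyk, Progressive algorithms for domination and independence, *STACS* 2019.
8. Z. Füredi, On finite set-systems whose every intersection is a kernel of a star, *Discrete Math.* 47 (1983).
9. M. Goetze, F. Klute, K. Knauer, I. Parada, J. P. Peña, T. Ueckerdt, Strong odd coloring in minor-closed classes, arXiv:2505.02736.
10. H. Kwon, B. Park, Strong odd coloring of sparse graphs, arXiv:2401.11653.
11. B. Lužar, M. Petruševski, R. Škrekovski, Odd edge coloring of graphs, *Ars Math. Contemp.* 9 (2015).
12. M. Molloy, B. Reed, *Graph Colouring and the Probabilistic Method*, Springer, 2002.
13. J. Nešetřil, P. Ossona de Mendez, On nowhere dense graphs, *European J. Combin.* 32 (2011).
14. J. Nešetřil, P. Ossona de Mendez, M. Pilipczuk, X. Zhu, Clustering powers of sparse graphs, *Electron. J. Combin.* 27 (2020).
15. M. Pilipczuk, Strong odd colorings in graph classes of bounded expansion, *Electron. J. Combin.* 32(4) (2025), P4.14.
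16. L. Pyber, Covering the edges of a graph by …, in *Sets, Graphs and Numbers* (Budapest, 1991), North-Holland, 1992.
17. K. Santra, An improved upper bound for the strong odd chromatic number of planar graphs, arXiv:2608.03522.
18. A. D. Scott, On graph decompositions modulo $k$, *Discrete Math.* 175 (1997).
19. X. Zhu, Colouring graphs with bounded generalized colouring number, *Discrete Math.* 309 (2009).
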